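\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{theorem}{section}

\newcommand{\card}[1]{\operatorname{card}(#1)}
\newcommand{\Soc}[1]{\operatorname{Soc}(#1)}
\newcommand{\Hom}[3]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\Ext}[4]{\operatorname{Ext}^{#1}_{#2}(#3,#4)}
\newcommand{\res}{{\restriction}}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Faith's problem for countable regular rings]{Weak diamond, max rings, and Faith's problem for countable regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which countable von Neumann regular rings $R$ can satisfy the Dual Baer Criterion. If $R$ is semiartinian and has ACC on primitive ideals, then the Weak Diamond implies that all $R$-projective modules are projective. For every other $R$, a non-projective $R$-projective module exists in ZFC. We also obtain the corresponding classification for countable commutative rings of Krull dimension zero, and for countable hereditary noetherian rings.
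\end{abstract}

\maketitle

A ring $R$ satisfies the \emph{Dual Baer Criterion} (DBC) if every $R$-projective module is projective. Right perfect rings do so \cite{S}, and Faith \cite[p.~175]{F} asked for a description of all rings with this property. In a suitable model of ZFC + GCH, only the right perfect rings have it \cite{AIPY}. For some non-perfect rings, DBC can be refuted in ZFC alone. This is so for the commutative noetherian ones \cite{H}, the semilocal right noetherian ones \cite{AIPY}, and the commutative domains \cite{T1}.

Trlifaj \cite{T1} discovered that DBC for a non-perfect ring can also be consistent. In \cite[\S 1]{T2}, he therefore refined Faith's problem, asking for the \emph{boundary line} between the non-perfect rings for which DBC fails in ZFC and those for which it is independent of ZFC. In \cite{T2} and \cite{T3}, he placed the small semiartinian von Neumann regular rings with primitive factors artinian on the second side of this line. The proof in \cite{T3} needs only the Weak Diamond Principle $\Phi$. These results give sufficient conditions, and do not tell which of them are necessary.

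\medskip
This paper finds the boundary line for all countable von Neumann regular rings. By Theorem \ref{main} below, \emph{such a ring satisfies DBC under $\Phi$ if it is semiartinian and has the ascending chain condition (ACC) on primitive ideals, and it fails DBC in ZFC otherwise.} The condition is equivalent to saying that there are only countably many simple modules, and that each non-zero module has a maximal submodule. In this form, it is also the boundary line for the countable rings that are commutative of Krull dimension zero, or hereditary and noetherian. In particular, DBC is independent of ZFC for some noetherian domains. The problem for arbitrary rings remains open; Example \ref{nonmax} shows that its answer must be different.

The positive half rests on a local-global principle valid for all rings of cardinality at most $\aleph_1$ (Theorem \ref{glue}). Unlike the method of \cite{T3}, it needs neither injectivity of the simple modules nor heredity of the ring. The negative half rests on two constructions in ZFC. One uses an uncountable $\lambda$-set of reals (Theorem \ref{tree}), and the other produces modules without non-zero countable factors (Theorem \ref{acc}).

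\medskip
Modules are right modules, ideals are two-sided, and a primitive ideal is the annihilator of a simple right module. Simple modules are counted up to isomorphism. Unexplained algebraic terminology follows \cite{AF} and \cite{G}, and the set-theoretic tools can be found in \cite{EM} and \cite{GT}.

\section{Projectivity modulo ideals}

Given an epimorphism $\pi : B \to C$, we call a module $M$ \emph{$\pi$-projective} if each homomorphism $M \to C$ factorizes through $\pi$. For a right ideal $I$, let $\pi_I : R \to R/I$ be the projection. Then $M$ is \emph{$R$-projective} if it is $\pi_I$-projective for all right ideals $I$.

\begin{definition}\label{Iproj}
Let $\mathcal I$ be a set of ideals of a ring $R$.
\begin{enumerate}
\item A module $T$ is \emph{$\mathcal I$-divisible} if $TI = T$ for all $I \in \mathcal I$.
\item A module $M$ is \emph{$\mathcal I$-projective} if, for each $I \in \mathcal I$, $M$ is $\pi_I$-projective and $M/MI$ is a projective $R/I$-module.
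\end{enumerate}
\end{definition}

If $M$ is $R$-projective and $I$ is an ideal, then $M/MI$ is $R/I$-projective, because homomorphisms from $M$ to $R/I$-modules vanish on $MI$. So if DBC holds for all the rings $R/I$ ($I \in \mathcal I$), then each $R$-projective module is $\mathcal I$-projective.

For countably generated modules, our local-global principle needs no set theory. The telescope in its proof is of the kind familiar from Bass' work on perfect rings.

\begin{lemma}\label{count}
Let $\mathcal I$ be a countable set of ideals of a ring $R$ such that all $\mathcal I$-divisible modules are projective. Then each countably generated $\mathcal I$-projective module $N$ is projective.
\end{lemma}
\begin{proof}
We may assume that $\mathcal I \neq \emptyset$. Let $x \in N$ and $I \in \mathcal I$. By the Dual Basis Lemma for $N/NI$, there are $y_1, \dots, y_k \in N$ and $\varphi_1, \dots, \varphi_k \in \Hom RN{R/I}$ with $x + NI = \sum_j (y_j + NI)\varphi_j(x)$. Lift each $\varphi_j$ to $f_j : N \to R$, and put $\theta = \sum_j y_j f_j(-)$. Then $\theta$ is an endomorphism of $N$ which factorizes through a free module, and $(1 - \theta)(x) \in NI$.

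Let $\{ x_j \mid j < \omega \}$ generate $N$. List $\omega \times \omega \times \mathcal I$ as $((k_n, j_n, I_n) \mid n < \omega)$ so that $k_n \leq n$. By recursion, choose endomorphisms $u_n = 1 - \theta_n$ such that $\theta_n$ factorizes through a free module and
$$u_n \bigl( u_{n-1} \cdots u_{k_n}(x_{j_n}) \bigr) \in NI_n .$$
Let $T$ be the direct limit of $N \overset{u_0}\to N \overset{u_1}\to \cdots$. For all $j$ and $k$, the image in $T$ of the element $x_j$ of the $k$th copy of $N$ lies in $TI$ for each $I \in \mathcal I$. So $T$ is $\mathcal I$-divisible, and hence projective.

Consider the exact sequence $0 \to N^{(\omega)} \overset{d}\to N^{(\omega)} \to T \to 0$, where $d \iota_n = \iota_n - \iota_{n+1}u_n$ for the coproduct injections $\iota_n$. For any module $X$, the map $d$ induces an endomorphism of $\Ext 1RNX^\omega$, which is injective since $\Ext 1RTX = 0$. Each $u_n$ induces the identity on $\Ext 1RNX$, so this endomorphism is $(\xi_n)_n \mapsto (\xi_n - \xi_{n+1})_n$. It kills all constant sequences. Thus $\Ext 1RNX = 0$, and $N$ is projective.
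\end{proof}

A ring is \emph{right max} if each non-zero module has a maximal submodule. Over such rings, there is a natural choice of $\mathcal I$:

\begin{lemma}\label{div}
Let $R$ be right max, and let $\mathcal I$ be the set of annihilators of the non-projective simple modules. Then each $\mathcal I$-divisible module $T$ is projective.
\end{lemma}
\begin{proof}
Let $S$ be the sum of all projective simple right ideals. It is an ideal of $R$. Each simple factor $V$ of $T$ is $\mathcal I$-divisible, hence projective, and so $VS = V$. Therefore $T/TS$ has no simple factors, and $T = TS$. So $T$ is a sum of projective simple modules.
\end{proof}

Recall that a prime ring with non-zero left or right socle is left and right primitive, and that its two socles coincide. The socle is a direct sum of copies of one projective simple module, and it annihilates all the other simple modules. The next lemma goes back to Camillo and Fuller \cite{CF}; we include a proof.

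\begin{lemma}\label{cf}
A left semiartinian ring $R$ with ACC on primitive ideals is right max.
\end{lemma}
\begin{proof}
Each prime factor of $R$ has non-zero socle, so all prime ideals are primitive. Let $T \neq 0$ be a module. We first claim that $TP \neq T$ for some primitive ideal $P$.

Let $(S_\alpha)$ be the left socle sequence of $R$. There is an $\alpha$ with $TS_\alpha = 0 \neq TS_{\alpha + 1}$. Take $r \in S_{\alpha + 1}$ with $Tr \neq 0$. The left module $(Rr + S_\alpha)/S_\alpha$ has finite length, so $P_1 \cdots P_k r \subseteq S_\alpha$ for some prime ideals $P_i$. Then $TP_1 \cdots P_k r = 0 \neq Tr$, whence $TP_i \neq T$ for some $i$.

Now choose $P$ maximal among the primitive ideals with $TP \neq T$, and let $S/P = \Soc{R/P}$. If $TS \neq T$, then the claim, applied to the $R/S$-module $T/TS$, contradicts the maximality of $P$. So $TS = T$, and $T/TP$ is a non-zero semisimple module. Hence $T$ has a maximal submodule.
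\end{proof}

\section{Trees of idempotents and chains of primitive ideals}

This section works in ZFC, and gives the obstructions to DBC. For $t \in 2^{<\omega}$, we denote by $[t]$ the set of all $x \in 2^\omega$ that extend $t$.

\begin{definition}
A \emph{tree of idempotents} in $R$ is a family $(e_t \mid t \in 2^{<\omega})$ of non-zero idempotents such that each $e_t$ is the sum of the orthogonal idempotents $e_{t0}$ and $e_{t1}$.
\end{definition}

Given such a tree and $x \in 2^\omega$, we put $I_x = \bigcup_{n < \omega} (1 - e_{x \res n})R$. These right ideals are proper and pairwise comaximal.

We will need the classic fact that uncountable \emph{$\lambda$-sets} exist in ZFC, see \cite{M}:

\begin{lemma}\label{lambda}
There is a subspace $Y \subseteq 2^\omega$ of cardinality $\aleph_1$ such that $Y \setminus D$ is an $F_\sigma$ subset of $Y$ for each countable set $D$.
\end{lemma}
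\begin{proof}
View $\omega^\omega$ as a subspace of $2^\omega$. Let $Y = \{ y_\alpha \mid \alpha < \omega_1 \} \subseteq \omega^\omega$ be strictly increasing in the order $\leq^*$ of eventual domination. Choose $\alpha$ so that $D \cap Y \subseteq \{ y_\beta \mid \beta < \alpha \}$. The $F_\sigma$ set $\{ y \in \omega^\omega \mid y_\alpha \leq^* y \}$ meets $Y$ in $\{ y_\beta \mid \beta \geq \alpha \}$, and $Y \setminus D$ is obtained from the latter set by adding countably many points.
\end{proof}

\begin{theorem}\label{tree}
Let $R$ be a countable ring containing a tree of idempotents. Then there is a non-projective module $M$ of cardinality $\aleph_1$ which is $\pi$-projective for every epimorphism $\pi$ onto a countable module. In particular, DBC fails for $R$.
\end{theorem}
\begin{proof}
Take $Y$ as in Lemma \ref{lambda}. Let $M$ have the generators $z_x$ ($x \in Y$) and the relations
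$$(z_x - z_y)(1 - e_t) = 0 \qquad (t \in 2^{<\omega}, \ x, y \in Y \cap [t]).$$
Then homomorphisms $M \to C$ correspond to the families $(c_x \mid x \in Y)$ in $C$ that are \emph{coherent}, meaning that $c_x - c_y \in Ce_t$ whenever $x, y \in Y \cap [t]$.

Let $C$ be countable, and put
$$D_C = \Bigl\{ x \in 2^\omega \Bigm| \bigcap_{n < \omega} Ce_{x \res n} \neq 0 \Bigr\}.$$
Since $Ce_{t0} \cap Ce_{t1} = 0$, a non-zero element of $C$ lies in at most one of these intersections. So $D_C$ is countable. Given a coherent family and $c \in C$, let $Y_c = \{ x \in Y \mid c_x = c \}$, and let $\overline{Y_c}$ be its closure in $Y$. If $x \in \overline{Y_c}$, then $c_x - c \in Ce_{x \res n}$ for all $n$. Hence
\begin{equation}\label{closed}
\overline{Y_c} \setminus D_C \subseteq Y_c .
\end{equation}

\medskip
Let $\pi : B \to C$ be an epimorphism; we will lift the family $(c_x)$ to a coherent family in $B$. By (\ref{closed}), $Y_c$ is the union of $\overline{Y_c} \cap (Y \setminus D_C)$ and a countable set, so it is $F_\sigma$ in $Y$. Hence $Y = \bigcup_{k < \omega} Z_k$, where $Z_k$ is closed in $Y$ and $c_x$ takes a constant value $d_k$ on $Z_k$. Choose $b_k \in B$ with $\pi(b_k) = d_k$.

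If $[t]$ meets $Y$, let $k(t)$ be the least $k$ such that $[t]$ meets $Z_k$. Fix $x \in Y$, and let $l$ be the least number with $x \in Z_l$. Since $Z_0, \dots, Z_{l-1}$ are closed, $k(x \res n) = l$ for all large $n$. So the sum
$$f_x = b_{k(\emptyset)} + \sum_{n < \omega} \bigl( b_{k(x \res (n+1))} - b_{k(x \res n)} \bigr) e_{x \res n}$$
is finite. Both $Z_{k(x \res (n+1))}$ and $Z_{k(x \res n)}$ meet $[x \res n]$, so coherence gives
$$d_{k(x \res (n+1))} - d_{k(x \res n)} \in Ce_{x \res n}.$$
Thus the image of the sum under $\pi$ telescopes, and $\pi(f_x) = d_l = c_x$.

Let $x, y \in Y \cap [t]$, where $t$ has length $m$. The terms with $n < m$ are the same in $f_x$ and $f_y$, and those with $n \geq m$ lie in $Be_t$. So the family $(f_x)$ is coherent, and $M$ is $\pi$-projective.

\medskip
For each $x \in Y$, the family in $R/I_x$ with $c_x = 1 + I_x$ and $c_y = 0$ for $y \neq x$ is coherent. So the generators $z_x$ are pairwise distinct, and $\card M = \aleph_1$.

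Let $Y'$ be a countable dense subset of $Y$ containing $Y \cap D_R$. By (\ref{closed}) for $C = R$ and $c = 0$, a homomorphism $M \to R$ that vanishes on all $z_x$ ($x \in Y'$) is zero. So if $M$ were a submodule of a free module, all but countably many coordinate projections would vanish on $M$, and $M$ would be countable. Hence $M$ is not projective.
\end{proof}

Recall that $R$ is an \emph{exchange ring} if for each $a \in R$ there is an idempotent $e \in aR$ with $1 - e \in (1 - a)R$. Von Neumann regular rings and commutative rings of Krull dimension zero are exchange rings. So are the factor rings and the corners $eRe$ of exchange rings. Each non-zero right ideal of a semiprimitive exchange ring contains a non-zero idempotent. See \cite{N} for the basic theory.

For an idempotent $e$, let $U(e)$ be the set of all maximal right ideals containing $1 - e$. If $e$ and $f$ are orthogonal, then $U(e) \cap U(f) = \emptyset$.

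\begin{lemma}\label{exchange}
Let $R$ be a countable exchange ring.
\begin{enumerate}
\item If $\mm \neq \mm'$ belong to $U(e)$, then $e = e_0 + e_1$ for orthogonal idempotents with $\mm \in U(e_0)$ and $\mm' \in U(e_1)$.
\item $R$ contains a tree of idempotents, iff it has uncountably many maximal right ideals, iff it has uncountably many simple modules.
\item If $R$ has only countably many simple modules, then each non-zero semiprimitive factor ring of $R$ has non-zero socle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $1 = a + a'$ with $a \in \mm$ and $a' \in \mm'$. Then $eae = ae - (1-e)ae \in \mm$, and similarly $e - eae = ea'e \in \mm'$. The exchange property of $eRe$ gives an idempotent $e_1 \in eRe \cap \mm$ with $e_0 = e - e_1 \in \mm'$. Now $1 - e_0 = (1 - e) + e_1 \in \mm$, and likewise $1 - e_1 \in \mm'$.

(2) Each simple module is countable, so it is isomorphic to $R/\mm$ for only countably many $\mm$. This gives the second equivalence. If there is a tree, then the right ideals $I_x$ yield uncountably many maximal right ideals.

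Conversely, assume that $U(1)$ is uncountable. Only countably many maximal right ideals belong to some countable set of the form $U(f)$. So if $U(e)$ is uncountable, it contains two distinct elements that belong to no such set. By (1), $e$ then splits into $e_0$ and $e_1$ with both $U(e_0)$ and $U(e_1)$ uncountable. Starting from $e = 1$, we obtain a tree.

(3) In a semiprimitive exchange ring with zero socle, each non-zero idempotent is a sum of two non-zero orthogonal idempotents. So such a ring contains a tree unless it is zero, and (2) applies.
\end{proof}

\medskip
We turn to the second obstruction. Let $R$ be countable, and let $H \neq 0$ be a module without non-zero countable factor modules. Then $\Hom RH{R/I} = 0$ for all right ideals $I$. So $H$ is $R$-projective, is not projective, and has no maximal submodule. Such a module thus refutes both DBC and the right max property.

For a sequence $a = (a_n \mid n < \omega)$ in $R$, let $G_a$ be the module with the generators $g_n$ and the relations $g_n = g_{n+1}a_n$ ($n < \omega$). It has projective dimension at most $1$, and it is non-zero if all the products $a_n \cdots a_0$ are non-zero. The counting argument in the next proof is Gray's argument for the non-vanishing of $\varprojlim^1$, \cite{Gr}.

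\begin{lemma}\label{nofactor}
Let $\mathcal A$ be a set of sequences in $R$ such that $G_a \neq 0$ for some $a \in \mathcal A$. Then there is a module $H \neq 0$ all of whose non-zero countable factor modules $X$ have the following properties:
\begin{enumerate}
\item $\Hom R{G_a}X \neq 0$ for some $a \in \mathcal A$.
\item For each $a \in \mathcal A$, the descending chain of subgroups $Xa_n \cdots a_0$ ($n < \omega$) is eventually constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be an injective module containing a non-zero $G_a$ with $a \in \mathcal A$. Let $H$ be the torsion part of $W$ in the torsion theory generated by all the $G_a$ ($a \in \mathcal A$). Then $H \neq 0$, and (1) holds because $X$ is a non-zero torsion module.

Let $a \in \mathcal A$. Since $\Hom R{G_a}{W/H} = 0$, we have $\Ext 1R{G_a}H = 0$. As $G_a$ has projective dimension at most $1$, also $\Ext 1R{G_a}X = 0$. This means that for all $y_n \in X$, the system
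$$x_n - x_{n+1}a_n = y_n \qquad (n < \omega)$$
has a solution in $X$. Put $b_0 = 1$ and $b_{n+1} = a_n b_n$. Each solution satisfies $x_0 \equiv \sum_{k \leq n} y_k b_k$ modulo $Xb_{n+1}$.

Suppose that $L = \{ n \mid Xb_n \neq Xb_{n+1} \}$ is infinite. For $n \in L$, pick $v_n \in X$ with $v_n b_n \notin Xb_{n+1}$. For each $L' \subseteq L$, solve the system with $y_n = v_n$ for $n \in L'$ and $y_n = 0$ otherwise. If two such subsets first differ at $n$, then the corresponding elements $x_0$ differ modulo $Xb_{n+1}$. So $X$ is uncountable, a contradiction.
\end{proof}

\begin{theorem}\label{acc}
Let $R$ be a countable ring. In each of the following cases, there is a non-zero module without non-zero countable factor modules.
\begin{enumerate}
\item $R$ is an exchange ring with only countably many simple modules, and $R$ does not have ACC on primitive ideals.
\item $R$ is commutative, and its nilradical is not $T$-nilpotent.
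\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $V_i = R/\mm_i$ ($i < \omega$) be simple modules whose annihilators $P_i$ form a strictly ascending chain. There are only countably many maximal right ideals. So repeated use of Lemma \ref{exchange}(1) gives, for each $i$, a descending sequence of idempotents $a^i = (e_{i,n} \mid n < \omega)$ with
$$\bigcap_{n < \omega} U(e_{i,n}) = \{ \mm_i \}.$$
The relations of $G_{a^i}$ force all its generators to coincide, so $G_{a^i} \cong R/\bigcup_n (1 - e_{i,n})R$. This module is cyclic, with a unique maximal submodule. Hence each of its non-zero factors maps onto $V_i$.

Take $H$ from Lemma \ref{nofactor} for $\mathcal A = \{ a^i \mid i < \omega \}$, and suppose that $X$ is a non-zero countable factor of $H$. By \ref{nofactor}(1), some $V_i$ is a subfactor of $X$. Write $e_n = e_{i+1,n}$. By \ref{nofactor}(2), there is a $k$ with $Xe_n = Xe_k$ for all $n \geq k$. For these $n$, the element $e_k - e_n$ annihilates $X$, and hence $V_i$.

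Since $e_k \notin \mm_{i+1}$ and $P_i \subseteq P_{i+1} \subseteq \mm_{i+1}$, there exists $0 \neq v \in V_i e_k$. Then $v(1 - e_n) = 0$ for all $n < \omega$. So the annihilator of $v$, which is a maximal right ideal, equals $\mm_{i+1}$. This gives $V_i \cong V_{i+1}$, contrary to $P_i \neq P_{i+1}$.

(2) Apply Lemma \ref{nofactor} to the set $\mathcal A$ of all sequences of nilpotent elements. Suppose that $X$ is a non-zero countable factor of $H$. A non-zero homomorphism $G_a \to X$ is non-zero at some $g_k$, so $X_n = Xa_n \cdots a_k \neq 0$ for all $n \geq k$. By \ref{nofactor}(2) for the sequence $(a_k, a_{k+1}, \dots)$, and by commutativity, $X_n = X_{n+1} = X_n a_{n+1}$ for some $n$. As $a_{n+1}$ is nilpotent, $X_n = 0$, a contradiction.
\end{proof}

\section{Weak diamond and the boundary line}

Let $\kappa$ be a regular uncountable cardinal. By a \emph{$\kappa$-filtration} of a set we mean a continuous chain, indexed by $\kappa$, of subsets of cardinality $< \kappa$ that exhaust the set. For a module, we require instead that the terms be $< \kappa$-generated submodules, the first one being $0$.

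We use the Weak Diamond in the same form as \cite{T3}. It holds in the constructible universe, see \cite[\S VI.1]{EM}.

\medskip
($\Phi$) \, Suppose that $\kappa$ is regular uncountable, $E \subseteq \kappa$ is stationary, $(A_\gamma)$ and $(B_\gamma)$ are $\kappa$-filtrations of sets $A$ and $B$, and $c_\gamma : {}^{A_\gamma}B_\gamma \to 2$ ($\gamma \in E$) are maps. Then there is $c : E \to 2$ such that every $x : A \to B$ satisfies $x(A_\gamma) \subseteq B_\gamma$ and $c(\gamma) = c_\gamma(x \res A_\gamma)$ for stationarily many $\gamma \in E$.

\medskip
Singular cardinals are handled by the following case of Shelah's Singular Compactness Theorem, \cite[7.29]{GT}. Let $\kappa$ be singular, and let $M$ be $\leq \kappa$-generated. Suppose that for each regular uncountable $\mu < \kappa$ there is a set $\mathcal S_\mu$ of $< \mu$-generated projective submodules of $M$ such that $0 \in \mathcal S_\mu$, each subset of $M$ of cardinality $< \mu$ lies in a member of $\mathcal S_\mu$, and $\mathcal S_\mu$ is closed under unions of well-ordered chains of length $< \mu$. Then $M$ is projective.

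For regular cardinals, we adapt the argument of \cite[Theorem 3.2 and Remark 3.3]{T3}, which descends from Shelah's solution of the Whitehead problem. The injectivity assumed there is replaced by an extension property along the filtration.

\begin{lemma}\label{club}
Assume $\Phi$. Let $(M_\gamma \mid \gamma < \kappa)$ be a $\kappa$-filtration of a module $M$, and let $\Pi$ be a countable set of epimorphisms. Suppose that for each $\pi : B \to C$ in $\Pi$, we have $\card B \leq \aleph_1$, the module $M$ is $\pi$-projective, and all homomorphisms $M_\gamma \to C$ ($\gamma < \kappa$) extend to $M$.

Then there is a club $D \subseteq \kappa$ containing $0$ such that $M_\delta/M_\gamma$ is $\pi$-projective for all $\pi \in \Pi$ and all $\gamma < \delta$ in $D$.
\end{lemma}
\begin{proof}
Fix $\pi \in \Pi$. Let $E$ be the set of all $\gamma$ such that $M_\delta/M_\gamma$ is not $\pi$-projective for some $\delta > \gamma$. By the extension property, $0 \notin E$, and each $\delta$ that witnesses $\gamma \in E$ can be replaced by any larger one. Since $\Pi$ is countable, it suffices to show that $E$ is not stationary.

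Suppose that it is. Passing to the subfiltration indexed by a suitable club, we may assume that $\delta = \gamma + 1$ is a witness for each $\gamma \in E$. So there are homomorphisms $h_\gamma : M_{\gamma + 1} \to C$ ($\gamma \in E$) that vanish on $M_\gamma$, but have no lifting to $B$ vanishing on $M_\gamma$.

Choose a $\kappa$-filtration $(A_\gamma)$ of a set $A \subseteq M$ such that $A_\gamma$ generates $M_\gamma$, and a $\kappa$-filtration $(B_\gamma)$ of the set $B$. For each $\gamma < \kappa$ and each homomorphism $g : M_\gamma \to C$, fix an extension $g^+ : M_{\gamma + 1} \to C$. For $\gamma \in E$ and $x : A_\gamma \to B_\gamma$, put $c_\gamma(x) = 1$ iff $x$ extends to a homomorphism $f' : M_{\gamma + 1} \to B$ with $\pi f' = (\pi f' \res M_\gamma)^+$. Let $c$ be given by $\Phi$.

Define a continuous chain of homomorphisms $g_\gamma : M_\gamma \to C$ by $g_0 = 0$ and
$$g_{\gamma + 1} = \begin{cases} g_\gamma^+ + h_\gamma & \text{if } \gamma \in E \text{ and } c(\gamma) = 1, \\ g_\gamma^+ & \text{otherwise.} \end{cases}$$
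Its union lifts to some $f : M \to B$. Take $\gamma \in E$ with $f(A_\gamma) \subseteq B_\gamma$ and $c(\gamma) = c_\gamma(f \res A_\gamma)$.

If $c(\gamma) = 0$, then $f' = f \res M_{\gamma + 1}$ shows that $c_\gamma(f \res A_\gamma) = 1$, which is absurd. So $c(\gamma) = 1$, and there is $f' : M_{\gamma + 1} \to B$ that agrees with $f$ on $M_\gamma$ and satisfies $\pi f' = g_\gamma^+$. But then $f \res M_{\gamma + 1} - f'$ is a lifting of $h_\gamma$ that vanishes on $M_\gamma$, a contradiction.
\end{proof}

We can now remove the restriction on the number of generators from Lemma \ref{count}:

\begin{theorem}\label{glue}
Assume $\Phi$. Let $R$ be a ring with $\card R \leq \aleph_1$, and let $\mathcal I$ be a countable set of ideals such that all $\mathcal I$-divisible modules are projective. Then all $\mathcal I$-projective modules are projective.
\end{theorem}
\begin{proof}
Let $M$ be $\mathcal I$-projective, with a generating set $\{ m_\alpha \mid \alpha < \kappa \}$. We argue by induction on the cardinal $\kappa$. By Lemma \ref{count}, we may assume that $\kappa$ is uncountable.

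For $I \in \mathcal I$, the epimorphism $(R/I)^{(\kappa)} \to M/MI$ splits. So there are homomorphisms $\varphi_{I,\alpha} : M \to R/I$ ($\alpha < \kappa$) such that for each $m \in M$, almost all $\varphi_{I,\alpha}(m)$ are zero and $m + MI = \sum_\alpha (m_\alpha + MI)\varphi_{I,\alpha}(m)$.

For $A \subseteq \kappa$, let $M_A = \sum_{\alpha \in A} m_\alpha R$. Call $A$ \emph{closed} if for all $I \in \mathcal I$ and $m \in M_A$, we have $\varphi_{I,\beta}(m) = 0$ for $\beta \notin A$, and
\begin{equation}\label{basis}
m + M_A I = \sum_{\alpha \in A} (m_\alpha + M_A I)\varphi_{I,\alpha}(m) \quad \text{in } M_A/M_A I .
\end{equation}
It suffices to check this for $m = m_\gamma$ ($\gamma \in A$). For fixed $\gamma$ and $I$, both requirements hold as soon as $A$ contains a certain finite set. Hence each $A \subseteq \kappa$ lies in a closed set of cardinality at most $\card A + \aleph_0$. Also, unions of closed sets are closed.

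Let $A \subseteq A'$ be closed, and let $I \in \mathcal I$. We record two facts.

(i) Each $g : M_A \to R/I$ extends to $M$. Indeed, $g$ vanishes on $M_A I$, so by (\ref{basis}), the map $\sum_{\alpha \in A} g(m_\alpha)\varphi_{I,\alpha}(-)$ is an extension. In particular, $M_A$ is $\pi_I$-projective.

(ii) If $N = M_{A'}/M_A$, then $N/NI$ is a projective $R/I$-module. Indeed, the maps $\varphi_{I,\alpha}$ with $\alpha \in A' \setminus A$ vanish on $M_A$. By (\ref{basis}) for $A'$, they form a dual basis of $N/NI$ together with the cosets of the corresponding $m_\alpha$.

It follows that $M_A$ is $\mathcal I$-projective for each closed $A$, and hence projective when $\card A < \kappa$. If $\kappa$ is singular, then the Singular Compactness Theorem applies with $\mathcal S_\mu = \{ M_A \mid A \text{ closed}, \ \card A < \mu \}$.

If $\kappa$ is regular, take a $\kappa$-filtration $(A_\gamma)$ of the set $\kappa$ by closed sets, with $A_0 = \emptyset$. By (i), Lemma \ref{club} applies to the modules $M_{A_\gamma}$ and to $\Pi = \{ \pi_I \mid I \in \mathcal I \}$. Together with (ii), it gives a subfiltration whose consecutive factors are $\mathcal I$-projective. These factors are $< \kappa$-generated, hence projective, and $M$ is isomorphic to their direct sum.
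\end{proof}

\begin{corollary}\label{maxcor}
Assume $\Phi$. Let $R$ be a right max ring with $\card R \leq \aleph_1$ and with only countably many non-projective simple modules. Let $\mathcal I$ be the set of their annihilators. Then DBC holds for $R$ in each of the following cases:
\begin{enumerate}
\item DBC holds for $R/P$ for all $P \in \mathcal I$.
\item $R$ has ACC on primitive ideals, and all its primitive factor rings have non-zero socle.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), each $R$-projective module is $\mathcal I$-projective, so Lemma \ref{div} and Theorem \ref{glue} apply.

In case (2), we verify (1). Suppose that $P \in \mathcal I$ is maximal such that DBC fails for $R/P$. A non-projective simple $R/P$-module is annihilated by $\Soc{R/P}$, and it is not projective over $R$ either. So its annihilator in $R$ belongs to $\mathcal I$ and properly contains $P$. Thus case (1) applies to the ring $R/P$, a contradiction.
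\end{proof}

By Lemma \ref{cf}, case (2) covers all left semiartinian rings of cardinality at most $\aleph_1$ that have ACC on primitive ideals and only countably many non-projective simple modules. This class contains the small rings of \cite{T3}, but its members need not be von Neumann regular or have artinian primitive factors.

Case (1) also allows for primitive factors with zero socle, thanks to the next lemma. Its proof uses standard facts on hereditary noetherian prime rings from \cite[\S\S 2.3, 3.4 and 5.7]{MR}.

\begin{lemma}\label{hnp}
Assume $\Phi$. Let $R$ be a countable hereditary noetherian prime ring which is right max. Then DBC holds for $R$.
\end{lemma}
\begin{proof}
The classical quotient ring of $R$ is an injective module. It has a simple factor $S$, which is injective since $R$ is hereditary. Fix an epimorphism $\pi : R \to S$. The class of all torsion-free $\pi$-projective modules is closed under submodules. We show by induction on $\kappa = \card M$ that each of its members $M$ is projective.

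Let $M$ be countable, and let $K$ be the intersection of the kernels of all homomorphisms $M \to R$. Each map $K \to S$ extends to $M$ and then lifts to $R$, so it is zero. If $K \neq 0$, then $R$ embeds in some $K^n$, because $K$ is torsion-free and $R$ is prime. Then $\pi$ extends to a non-zero map $K^n \to S$, a contradiction. So $K = 0$.

By induction on the rank, each submodule of $M$ of finite rank therefore embeds in some $R^n$, and is finitely generated. So $M$ is the union of a chain $0 = F_0 \subseteq F_1 \subseteq \cdots$ of finitely generated submodules with all $M/F_n$ torsion-free. The finitely generated torsion-free modules $F_{n+1}/F_n$ are projective, and hence so is $M$.

For singular $\kappa$, apply the Singular Compactness Theorem, with $\mathcal S_\mu$ the set of all $< \mu$-generated submodules. If $\kappa$ is regular uncountable, then, as $R$ is countable, $M$ has a $\kappa$-filtration with all $M/M_\gamma$ torsion-free. Lemma \ref{club} gives a subfiltration with torsion-free $\pi$-projective consecutive factors, and these are projective by induction.

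Finally, let $M$ be any $R$-projective module, and let $T$ be its torsion part. Since $\Hom RTR = 0$, the module $M/T$ is $\pi$-projective, and hence projective. So $T$ is a direct summand of $M$, and it is $R$-projective. As $\Hom RTR = 0$, it has no simple factors. Thus $T = 0$.
\end{proof}

\medskip
We are ready to draw the boundary line.

\begin{theorem}\label{main}
Let $R$ be a countable ring of one of the following kinds:
\begin{enumerate}
\item[(a)] von Neumann regular;
\item[(b)] commutative of Krull dimension zero;
\item[(c)] a right max exchange ring;
\item[(d)] left and right noetherian, with all primitive factor rings hereditary.
\end{enumerate}
Consider the condition
\begin{enumerate}
\item[($\star$)] $R$ is right max and has only countably many simple modules.
\end{enumerate}
If $(\star)$ holds, then $\Phi$ implies DBC for $R$. If $(\star)$ fails, then DBC fails for $R$ in ZFC.

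Moreover, $(\star)$ is equivalent to $R$ being semiartinian with ACC on primitive ideals in case {\rm (a)}, to $R$ being semiartinian in case {\rm (b)}, and to $R$ being right max in case {\rm (d)}.
\end{theorem}
\begin{proof}
In cases (a)--(c), $R$ is an exchange ring. Consider the auxiliary condition
\begin{enumerate}
\item[($\dagger$)] $R$ has only countably many simple modules, and ACC on primitive ideals.
\end{enumerate}
By Theorem \ref{tree}, Lemma \ref{exchange}(2) and Theorem \ref{acc}(1), DBC implies $(\dagger)$. By Theorem \ref{acc}(1), so does $(\star)$. Under $(\dagger)$, all non-zero semiprimitive factor rings of $R$ have non-zero socle, by Lemma \ref{exchange}(3). So $(\star)$ and $\Phi$ imply DBC by Corollary \ref{maxcor}(2). This settles case (c), and the positive claim in cases (a) and (b).

Note that a countable right semiartinian ring has only countably many simple modules, since each of them occurs in a layer of its socle sequence.

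In case (a), all factor rings are semiprimitive. So $(\dagger)$ implies that $R$ is (left and right) semiartinian with ACC on primitive ideals. By Lemma \ref{cf}, this in turn implies $(\star)$. Hence these three conditions are equivalent, and DBC implies them.

In case (b), let $J$ be the nilradical, and assume either DBC or $(\star)$. The von Neumann regular ring $R/J$ satisfies $(\dagger)$, so it is semiartinian. By Theorem \ref{acc}(2), $J$ is $T$-nilpotent, so each non-zero module has a non-zero element annihilated by $J$. Thus $R$ is semiartinian. Conversely, a semiartinian $R$ satisfies $(\star)$ by Lemma \ref{cf}, because its primitive ideals are maximal.

In case (d), $R$ has only countably many right ideals, so $(\star)$ just says that $R$ is right max. If it holds, then $\Phi$ implies DBC by Lemma \ref{hnp} and Corollary \ref{maxcor}(1). Otherwise we argue as in \cite[Lemma 2.10]{AIPY}. A non-zero module without maximal submodules has no non-zero homomorphisms to the noetherian modules $R/I$, so it is $R$-projective but not projective.
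\end{proof}

Every hereditary noetherian ring is of kind (d). Indeed, it is a finite product of artinian rings and of prime rings whose proper factor rings are artinian, \cite[5.4.5 and 5.4.6]{MR}.

Shelah's Uniformization Principle is consistent with ZFC + GCH, and it refutes DBC for all rings that are not right perfect (see \cite{ES}, \cite{AIPY}, or \cite[Lemma 1.7]{T3}). Together with \cite{S} and Theorem \ref{main}, this yields a trichotomy:

\begin{corollary}\label{three}
Let $R$ be a countable von Neumann regular ring.
\begin{enumerate}
\item If $R$ is semisimple, then DBC holds for $R$ in ZFC.
\item If $R$ is semiartinian with ACC on primitive ideals, but not semisimple, then DBC for $R$ is independent of ZFC + GCH.
\item In all other cases, DBC fails for $R$ in ZFC.
\end{enumerate}
The same trichotomy holds for all rings in Theorem \ref{main}, with `right perfect' in place of `semisimple', and with $(\star)$ as the condition in {\rm (2)}.
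\end{corollary}

Thus DBC fails in ZFC for the countable atomless Boolean ring, and for each countable simple von Neumann regular ring that is not artinian. We finish with three examples. The first one shows that being semiartinian does not suffice.

\begin{example}
Let $K$ be a countable field, and let $W$ be the $K$-space whose basis is the set of all eventually zero sequences in $\omega^\omega$. Splitting off the first term of a sequence identifies $W$ with $K^{(\omega)} \otimes_K W$. This gives an injective endomorphism $\sigma(u) = 1 \otimes u$ of the algebra of all row- and column-finite matrices over this basis. Let $A$ be the ideal of the matrices with finitely many non-zero entries, and put
$$R = K + \sum_{n < \omega} \sigma^n(A).$$
Each non-zero $\sigma(u)$ has infinite rank, so $R = A \oplus \sigma(R)$. Hence $R$ is a countable primitive ring with socle $A$, and $R/A \cong R$. The terms $S_n = \sum_{i < n} \sigma^i(A)$ of its socle sequence form a strictly ascending chain of primitive ideals, and $R/\bigcup_n S_n \cong K$. All layers are von Neumann regular, and hence so is $R$. So $R$ is a semiartinian von Neumann regular ring for which DBC fails in ZFC.
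\end{example}

\begin{example}
Let $K$ be the algebraic closure of $\mathbb F_2$, let $\sigma$ be its Frobenius automorphism, and let $R = K[x, x^{-1}; \sigma]$. Cozzens \cite{C} proved that $R$ is a simple principal left and right ideal domain over which all simple modules are injective. So $R$ is right max, but not right perfect. By Corollary \ref{three}, DBC for this noetherian domain is independent of ZFC + GCH. In view of \cite{H} and \cite{AIPY}, no commutative or semilocal noetherian ring behaves in this way.
\end{example}

\begin{example}\label{nonmax}
Let $D = \mathbb Z_{(p)}$, and let $R = D \ltimes \mathbb Q$ be the trivial extension, with the square zero ideal $I = 0 \oplus \mathbb Q$. Then $R$ is a countable commutative local ring, hence an exchange ring, and it is not a max ring. Nevertheless, $\Phi$ implies DBC for $R$.

Indeed, let $M$ be $R$-projective. By \cite[16.12]{AF}, $M$ is projective with respect to all epimorphisms from the submodule $I$ of $R$. So the $D$-module $M/MI$ is projective with respect to $\mathbb Q \to \mathbb Q/D$, that is, $\Ext 1D{M/MI}D = 0$. Under $\Phi$, Whitehead modules over the countable principal ideal domain $D$ are free, see \cite[\S XII.1]{EM}. Thus $M$ is $\{ I \}$-projective. The only $\{ I \}$-divisible module is $0$, so $M$ is projective by Theorem \ref{glue}.

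Hence the restriction on the dimension in Theorem \ref{main}(b), and the max property in Theorem \ref{main}(c), cannot be omitted.
\end{example}

\end{document}
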